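# A short proof that Bipartite Permutation Vertex Deletion is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bożyk, Derbisz, Krawczyk, Novotná and Okrasa showed that one can decide in time $O(9^k n^9)$ whether an $n$-vertex graph can be made a bipartite permutation graph by deleting at most $k$ vertices. They also gave a 9-approximation. Their proof rests on a structure theorem that embeds certain graphs in a cylinder or a Möbius strip. We give a short proof that needs no such theorem. It improves the running time to $O(7^k n^7)$ and the approximation ratio to 7.

## 1. Introduction

A *permutation graph* is the intersection graph of a family of segments joining two parallel lines. Call $S\subseteq V(G)$ a *solution* for a graph $G$ if $G-S$ is a bipartite permutation graph. Let $\operatorname{opt}(G)$ be the minimum size of a solution. Bipartite Permutation Vertex Deletion asks whether $\operatorname{opt}(G)\le k$.

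### Previous results

Bożyk, Derbisz, Krawczyk, Novotná and Okrasa [1] gave an $O(9^kn^9)$-time algorithm and a polynomial-time 9-approximation. Later, Kanesh, Madathil, Sahu, Saurabh and Verma [8] and Derbisz [4] found polynomial kernels. Cao, Wang and Yuan [3] used the algorithm of [1] as a subroutine for deletion to proper circular-arc graphs. To my knowledge, the bounds of [1] have not been improved and their proof has not been simplified.

The algorithm of [1] follows a scheme that van 't Hof and Villanger [7] used for proper interval graphs. It first removes small forbidden induced subgraphs by branching, as in Cai [2]. It then destroys the remaining long induced cycles optimally, by a minimum cut.

All the difficulty lies in justifying the second step. For this, the authors of [1] partition the graph along a shortest long induced cycle, prove that neighbourhoods between the parts are nested, and order each part. They glue these orders into an embedding in a cylinder or Möbius strip, which locally satisfies the adjacency and enclosure properties. They then describe all long induced cycles in the embedding and show that every minimal solution is confined to a short stretch of it.

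### What is new

**Theorem 1.** *Given an $n$-vertex graph $G$ and an integer $k\ge0$, one can find a solution of size at most $k$, or decide that none exists, in time $O(7^kn^7)$.*

**Theorem 2.** *A solution of size at most $7\operatorname{opt}(G)$ can be found in time $O(n^8)$.*

These imply Theorems 1 and 2 of [1]. We keep the scheme of branching followed by a minimum cut, but replace the structural analysis by one observation (Lemma 4):

> If a connected graph has a long induced cycle but no small forbidden subgraph, then deleting the closed neighbourhood of any vertex leaves only one component that contains edges.

A permutation graph with an induced seven-vertex path never has this property. So the task reduces to separating two edges outside the neighbourhood of some vertex.

Apart from the textbook augmenting-path algorithm for minimum vertex cuts, the only result we quote is Gallai's list of forbidden subgraphs, which is also the starting point of [1].

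## 2. Preliminaries

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. A *hole* is an induced cycle of length at least five. We name the vertices of a hole $\dots,c_{-1},c_0,c_1,\dots$ in cyclic order. We need three graphs, each with seven vertices.

- $T_2$ consists of three paths of length two with one common end.
- $X_2$ is a 4-cycle with a pendant vertex attached to each of three of its vertices.
- $X_3$ consists of a path $a_0a_1a_2a_3a_4$, a vertex $z$ adjacent to $a_0,a_2,a_4$, and a pendant vertex attached to $z$.

**Gallai's theorem** ([6]; stated in this form in [1] and [3]). *A graph is a bipartite permutation graph if and only if it has no hole and no induced $K_3$, $T_2$, $X_2$ or $X_3$.*

An *obstruction* is an induced copy of one of
$$K_3,\quad C_5,\quad C_6,\quad C_7,\quad T_2,\quad X_2,\quad X_3 .$$
Every obstruction has at most seven vertices and meets every solution. A graph is *reduced* if it has no obstruction. In a reduced graph:

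- every hole has length at least eight;
- there is no triangle and no 5-cycle, induced or not, since a chord of a 5-cycle creates a triangle;
- a vertex set is a solution if and only if it meets every hole.

## 3. Minimal solutions are cuts

The first lemma is Proposition 1 of [1], whose short proof works unchanged for reduced graphs. Dyer and Müller [5] proved a similar statement earlier.

**Lemma 3.** *If $C$ is a hole in a connected reduced graph, then every vertex has a neighbour on $C$.*

*Proof.* Suppose not. By connectivity, some vertex $u$ is at distance exactly two from $C$, say along the path $uwc_0$. As there is no triangle, $w$ is adjacent to neither $c_{-1}$ nor $c_1$.

If $w$ is adjacent to neither $c_{-2}$ nor $c_2$, then the paths $c_0wu$, $c_0c_1c_2$ and $c_0c_{-1}c_{-2}$ form an induced $T_2$. So by symmetry we may assume that $w$ is adjacent to $c_2$, and hence not to $c_3$. Now the 4-cycle $c_0c_1c_2w$ with the pendant vertices $c_{-1},c_3,u$ is an induced $X_2$, a contradiction. ∎

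**Lemma 4.** *Let $G$ be a connected reduced graph with a hole, and let $v$ be any vertex. Then all edges of $G-N[v]$ lie in one component of $G-N[v]$.*

*Proof.* We first find a hole $C$ such that $C-N[v]$ is a path. Any hole through $v$ will do, and so will any hole on which $v$ has exactly one neighbour.

Take any hole, and suppose it is of neither kind. By Lemma 3, $v$ has at least two neighbours on it. These are pairwise nonadjacent, so they divide the hole into arcs of length at least two. If all arcs have length two, then $v$ is adjacent to exactly every second vertex, say $c_0,c_2,c_4,c_6,\dots$. Since the hole has length at least eight, $\{c_0,c_1,c_2,c_3,c_4,v,c_6\}$ then induces $X_3$, which is impossible. (This copy of $X_3$ is also used in [1, Proposition 2].) So some arc has length at least three. Together with $v$ it forms a hole through $v$, which we take as $C$.

Now let $ab$ be an edge of $G-N[v]$. By Lemma 3, $a$ has a neighbour $a'$ on $C$ and $b$ has a neighbour $b'$ on $C$. Neither $a'$ nor $b'$ equals $v$, and $a'\ne b'$ because there is no triangle. If both $a'$ and $b'$ were adjacent to $v$, then $va'abb'$ would be a 5-cycle. So one of them lies on the path $C-N[v]$. Hence $ab$ lies in the component of $G-N[v]$ that contains this path. ∎

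Let $v$ be a vertex of $G$, and let $e,f$ be edges. A *$(v,e,f)$-cut* is a set $S\subseteq V(G)\setminus\{v\}$ such that $e$ and $f$ are edges of two different components of $G-(S\cup N[v])$. A *cut* is a $(v,e,f)$-cut for some $v,e,f$.

**Proposition 5.** *Let $G$ be a connected reduced graph with a hole. Then every cut is a solution, and every inclusion-minimal solution is a cut. In particular, a smallest cut is a minimum solution.*

*Proof.* Let $S$ be a $(v,e,f)$-cut, and suppose that $G-S$ has a hole. By Lemma 3 applied to $G$, every vertex has a neighbour on this hole, so $G-S$ is connected. Lemma 4 applied to $G-S$ and $v$ now puts $e$ and $f$ in the same component of $G-(S\cup N[v])$, a contradiction. So $S$ is a solution.

Conversely, let $S$ be an inclusion-minimal solution. It is nonempty, so pick $x\in S$. By minimality, some hole meets $S$ only in $x$. This hole has length at least eight, so $G-S$ contains an induced path $p_1p_2\dots p_7$.

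Represent the permutation graph $G-S$ by segments joining two horizontal lines. The segments $p_2,p_4,p_6$ are pairwise disjoint, so one of them, say $q$, lies between the other two. Every path in $G-S$ joining those other two meets $N[q]$. Indeed, a segment outside $N[q]$ lies entirely on one side of $q$, and segments on opposite sides do not intersect. (This is the classical proof that permutation graphs have no asteroidal triple.)

The path $p_4p_5p_6$ avoids $N[p_2]$, and the path $p_2p_3p_4$ avoids $N[p_6]$. Therefore $q=p_4$, and $S$ is a $(p_4,\,p_1p_2,\,p_6p_7)$-cut. ∎

## 4. The algorithms

**Corollary 6.** *Given a reduced $n$-vertex graph $G$ and an integer $k\ge0$, one can decide whether $\operatorname{opt}(G)\le k$, and if so find a minimum solution, in time $O((k+1)n^7)$.*

*Proof.* A minimum solution is a union of minimum solutions of the components. We may therefore treat each component separately with budget $k$, and compare the total with $k$ at the end. So assume that $G$ is connected.

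The graph $G$ has a hole if and only if, for some induced path $abcd$, the vertices $a$ and $d$ remain connected after deleting $(N[b]\cup N[c])\setminus\{a,d\}$. As in [1], this can be tested in time $O(n^6)$. If there is no hole, return the empty set. Otherwise, by Proposition 5, it suffices to find a smallest cut or to decide that every cut has more than $k$ vertices.

Try all $O(n^5)$ triples $(v,e,f)$ in which $e$ and $f$ are disjoint edges of $G-N[v]$ with no edge between them. No other triple admits a cut. In $G-N[v]$, contract $e$ to a vertex $s$ and $f$ to a vertex $t$. The smallest $(v,e,f)$-cuts are exactly the minimum $s$–$t$ vertex separators in this graph. With at most $k+1$ augmenting-path searches, each taking time $O(n^2)$, we either find a minimum separator or learn that it has more than $k$ vertices.

Return the smallest cut found. If none is found, then $\operatorname{opt}(G)>k$. ∎

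**Proof of Theorem 1.** Search for an obstruction in time $O(n^7)$ by trying all sets of at most seven vertices. If there is none, apply Corollary 6.

Suppose there is an obstruction $F$. If $k=0$, answer no. Otherwise recurse on $(G-x,\,k-1)$ for each $x\in V(F)$. If some call returns a solution $S$, return $S\cup\{x\}$, and if none does, answer no. This is correct because every solution meets $F$.

There are at most $7^{k-j}$ calls with parameter $j$, and each takes time $O((j+1)n^7)$ apart from its recursive calls. The total time is
$$O\Big(7^kn^7\sum_{j\ge0}\frac{j+1}{7^{j}}\Big)=O(7^kn^7).\qquad ∎$$

**Proof of Theorem 2.** In one pass over all sets of at most seven vertices, greedily choose a maximal family of vertex-disjoint obstructions. Let $r$ be their number and $Z$ the union of their vertex sets. Then $G-Z$ is reduced, so Corollary 6 with $k=n$ gives a minimum solution $S$ for $G-Z$ in time $O(n^8)$. Return $Z\cup S$, which is a solution for $G$.

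Every solution for $G$ has at least $r$ vertices in $Z$. Its vertices outside $Z$ form a solution for $G-Z$, so there are at least $|S|$ of them. Hence
$$|Z\cup S|\le 7r+|S|\le 7\operatorname{opt}(G).\qquad ∎$$
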